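\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\IL}{\mathcal{I}_{L}}
\newcommand{\ED}{\mathcal{ED}}
\newcommand{\Pow}{\mathcal{P}}

\title{Short proofs for antichain numbers\\ of algebras $\mathcal{P}(\omega)/\mathcal{J}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we simplify the proofs of the two main theorems of Cie\'slak on the antichain numbers $\mathfrak{a}(\mathcal{J})$. The first is the bound $\min\{\mathfrak{b},\mathrm{cov}^{+}_{h}(\mathcal{J})\}\leq\mathfrak{a}(\mathcal{J})$ for \emph{good} ideals, a class containing all $F_{\sigma}$-ideals, all analytic $P$-ideals and several further examples. We replace the separate verifications of goodness by one Baire category argument, which applies to every coanalytic ideal. The second says that $\mathfrak{a}(\mathcal{J})=\omega_{1}<\mathfrak{b}$ in Hechler's model for the van der Waerden ideal and the linear growth ideal. Here we define the antichain by a single formula and obtain its maximality from the pressing down lemma. The same proof covers all tall fragmented ideals.
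\end{abstract}

\maketitle

\section{Introduction}
The inequality $\bbb\leq\aaa$ survives in some quotients $\Pow(\omega)/\J$ and may fail in others. Farkas and Soukup \cite{FS} proved $\bbb\leq\aaa(\J)$ for analytic $P$-ideals. In the opposite direction, $\aaa(\J)<\bbb$ is consistent for the nowhere dense ideal by Stepr\=ans \cite{St}, and for $\ED_{fin}$ by Brendle \cite{Br}. Cie\'slak \cite{C} contributed a main theorem on each side. He showed that $\min\{\bbb,\cov^{+}_{h}(\J)\}\leq\aaa(\J)$ for the ideals he calls \emph{good}, and checked one class at a time that many familiar ideals are good. He also gave an argument for $\aaa(\J)=\omega_{1}<\bbb$ in Hechler's model, where $\J$ is the van der Waerden ideal $\W$ or the linear growth ideal $\IL$. We will prove both theorems in full, without using any result of \cite{C}. The other topics of that article, such as the splitting ideal, will not be treated.

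For the lower bound, the step from goodness to the inequality is already short in \cite{C}, and we only trim it. The saving is in the rest of the proof: one argument shows that all coanalytic ideals are good, and it replaces the verifications for all the definable ideals in \cite{C}. For Hechler's model we give a different proof. The argument of \cite{C} uses a forcing property tailored to each ideal, rank functions, an enumeration of names under CH, and complete embeddings of restricted iterations. We need none of these. Our antichain is built in the final model from $\omega_{1}$ Cohen reals, and forcing enters only through one preservation fact that does not mention ideals. This proof also avoids a gap in the earlier construction (see the remark after Theorem \ref{hechler}), and it answers the question from \cite{C} about fragmented ideals.\\

All ideals are proper and contain the finite sets. We write $\J^{+}$ for the family of \emph{positive} sets, i.e. those not in $\J$, and $\J|_{X}=\J\cap\Pow(X)$. An \emph{antichain} is a family of positive sets whose pairwise intersections lie in $\J$. With the convention $\min\emptyset=\infty$, we put:
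\begin{itemize}
\item[--] $\aaa(\J)$ is the least size of an uncountable maximal antichain,
\item[--] $\cov^{+}(\J)$ is the least size of $\F\subseteq\J$ such that each positive set has infinite intersection with a member of $\F$,
\item[--] $\cov^{+}_{h}(\J)=\min\{\cov^{+}(\J|_{X}):X\in\J^{+}\}$.
\end{itemize}
As usual, $\bbb$ is the least size of a $\leq^{*}$-unbounded subset of $\omega^{\omega}$. An ideal is \emph{tall} if each infinite set has an infinite subset in the ideal. We identify $\Pow(\omega)$ with $2^{\omega}$, and $[u]$ denotes the basic clopen set determined by a finite sequence $u$.

\subsection{Examples of $F_{\sigma}$-ideals}
The following notion describes the ideals to which Section 3 applies.

\begin{definition}
An ideal $\J$ is \emph{graded} if there are a partition $\{I_{n}:n\in\omega\}$ of $\omega$ into finite sets and a monotone function $\phi:\bigcup_{n}\Pow(I_{n})\to\omega$ such that:
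\begin{itemize}
\item[--] $A\in\J$ if and only if $\sup_{n}\phi(A\cap I_{n})<\infty$,
\item[--] whenever $k\leq\phi(a)$, there is $b\subseteq a$ with $\phi(b)=k$.
\end{itemize}
\end{definition}

\textbf{Van der Waerden ideal}: $\W$ consists of the sets in which the lengths of arithmetic progressions are bounded. Let $I_{0}=\{0,1\}$ and $I_{n}=[2^{n},2^{n+1})$ for $n\geq1$, and let $\phi(a)$ be the length of the longest progression in $a$. The last $2k$ terms of a progression of length $4k$ lie in an interval $[y,2y)$. Such an interval meets at most two of the $I_{n}$, so one $I_{n}$ contains $k$ consecutive terms. Hence $\W$ is graded.

\smallskip
\textbf{Linear growth ideal}: here $|I_{n}|=2^{n}$, and $A\in\IL$ if the numbers $|A\cap I_{n}|/(n+1)$ are bounded. It is graded by $\phi(a)=\lceil|a|/(n+1)\rceil$ for $a\subseteq I_{n}$. Likewise, $\ED_{fin}$ is the graded ideal given by $|I_{n}|=n+1$ and $\phi(a)=|a|$.

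\smallskip
\textbf{Fragmented ideals} \cite{HRZ}: these have the form $\{A:\sup_{n}\phi_{n}(A\cap I_{n})<\infty\}$, where $\phi_{n}$ is a finite submeasure on the finite set $I_{n}$. If such an ideal is tall, the submeasures of singletons are bounded by some $M>0$ (see also \cite[Lemma 2.8]{BM}). Indeed, a set of points whose submeasures tend to infinity has no infinite subset in the ideal. Removing a point lowers $\lceil\phi_{n}(a)/M\rceil$ by at most one, so every tall fragmented ideal is graded.

\section{Antichain numbers of $\Pow(\omega)/\J$}
\begin{definition}[Cie\'slak; \cite{C}]
An ideal $\J$ is \emph{good} if each uncountable $\F\subseteq\J^{+}$ contains distinct sets $B_{n}$, $n\in\omega$, with the following property: for any $f\in\omega^{\omega}$ one can find $C_{n}\in\J$ with $C_{n}\subseteq B_{n}\setminus f(n)$ and $\bigcup_{n}C_{n}\in\J^{+}$.
\end{definition}

Given an antichain $\A$, a \emph{private part} of $A\in\A$ is a positive subset of $A$ that has finite intersection with every other member of $\A$. The next lemma isolates the diagonalization used in \cite{C}.

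\begin{lemma}\label{private}
If $\J$ is good and $\A$ is a maximal antichain with $|\A|<\bbb$, then only countably many members of $\A$ have a private part.
\end{lemma}
\begin{proof}
Otherwise goodness gives sets $B_{n}$ that are private parts of distinct members of $\A$. For each $A\in\A$, all but at most one of the sets $A\cap B_{n}$ are finite. Since $|\A|<\bbb$, there is one $f$ such that each $A\in\A$ misses $B_{n}\setminus f(n)$ for almost all $n$. Take the sets $C_{n}\in\J$ for this $f$. Each $A\in\A$ meets only finitely many of them, so the positive set $\bigcup_{n}C_{n}$ contradicts maximality.
\end{proof}

\begin{theorem}[Cie\'slak; \cite{C}]\label{lower}
$\min\{\bbb,\cov^{+}_{h}(\J)\}\leq\aaa(\J)$ for every good ideal $\J$.
\end{theorem}
\begin{proof}
If $\A$ is an antichain with $|\A|<\cov^{+}_{h}(\J)$, then every $A\in\A$ has a private part, because $\{A\cap A':A'\in\A\setminus\{A\}\}$ is too small to witness $\cov^{+}(\J|_{A})$. Now apply Lemma \ref{private}.
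\end{proof}

We now show that no case analysis is needed to apply this theorem. The idea is to build a positive set together with a witness of its positivity, as in the unfolded Banach--Mazur game (see \cite[Section 21]{K}), but to pass to a new $B_{n}$ at every step. We use two classical facts from \cite{K}: analytic sets have the Baire property, and a nonmeager set with the Baire property is comeager in some nonempty open set.

\begin{proposition}\label{coanalytic}
All coanalytic ideals are good.
\end{proposition}
\begin{proof}
Fix a continuous map $\pi$ from $\omega^{\omega}$ onto $\J^{+}$, and let $P_{s}=\pi[[s]]$ for $s\in\omega^{<\omega}$. For $B\in\J^{+}$ and $u\in2^{<\omega}$ put $[u]_{B}=[u]\cap\Pow(B)$. Call $(s,u)$ \emph{$B$-large} if $[u]_{B}$ is nonempty and $P_{s}$ is comeager in it. We have:
\begin{itemize}
\item[(a)] $(\emptyset,\emptyset)$ is $B$-large,
\item[(b)] if $(s,u)$ is $B$-large and $m\in\omega$, then some $(s^{\frown}i,v)$ with $v\supseteq u^{\frown}0^{m}$ is $B$-large.
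\end{itemize}
Item (a) is Sierpi\'nski's observation. If it failed, $\J$ would be comeager in a nonempty $[u]_{B}$. Complementation on $B\setminus|u|$ is a homeomorphism of $[u]_{B}$, so two members of $\J$ would cover $B\setminus|u|$. For (b), note that $P_{s}=\bigcup_{i}P_{s^{\frown}i}$, so one of the analytic sets $P_{s^{\frown}i}$ is nonmeager in $[u^{\frown}0^{m}]_{B}$.

Let $\F\subseteq\J^{+}$ be uncountable, and call a pair \emph{frequent} if it is $B$-large for uncountably many $B\in\F$. There are countably many pairs. So, after discarding countably many members of $\F$, every pair that is large for a member of $\F$ is frequent. Choose distinct $B_{n}\in\F$ so that each frequent pair is $B_{n}$-large for infinitely many $n$.

Let $f\in\omega^{\omega}$, and start with $(s_{0},u_{0})=(\emptyset,\emptyset)$. Given a frequent pair $(s_{j},u_{j})$, pick $n_{j}$, above all earlier choices, for which it is $B_{n_{j}}$-large. Apply (b) with $m=f(n_{j})+1$ to get a $B_{n_{j}}$-large, hence frequent, pair $(s_{j+1},u_{j+1})$. The finite set
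\[
C_{n_{j}}=\{i:|u_{j}|\leq i<|u_{j+1}|\text{ and }u_{j+1}(i)=1\}
\]
is contained in $B_{n_{j}}\setminus f(n_{j})$. Let the remaining $C_{n}$ be empty. Then $C=\bigcup_{n}C_{n}$ has characteristic function $\bigcup_{j}u_{j}$. Since $\pi[[s_{j}]]$ meets $[u_{j}]$ for every $j$, continuity gives $C=\pi(\bigcup_{j}s_{j})\in\J^{+}$.
\end{proof}

\begin{corollary}
$\min\{\bbb,\cov^{+}_{h}(\J)\}\leq\aaa(\J)$ for every coanalytic ideal $\J$, and in particular for every Borel ideal.
\end{corollary}

This includes the $F_{\sigma}$-ideals and the analytic $P$-ideals, which are $F_{\sigma\delta}$ by Solecki \cite{So}. It also includes the Borel ideals $nwd$, $\mathcal{F}in\times\mathcal{F}in$, $\mathcal{BI}$, $conv$ and $\mathcal{B}r$, and the coanalytic ideal $\mathcal{G}_{c}$, all considered in \cite{C}.

The only other examples in \cite{C} are the ideals generated by a m.a.d. family $\mathcal{D}$, and these are good for a direct reason. A set is positive exactly when it has infinite intersection with infinitely many members of $\mathcal{D}$. So, given any positive sets $B_{n}$, choose distinct $D_{n}\in\mathcal{D}$ with $B_{n}\cap D_{n}$ infinite and let $C_{n}=(B_{n}\cap D_{n})\setminus f(n)$.

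In \cite{C} it is asked for a definable ideal that is not good. By Proposition \ref{coanalytic} there is no Borel example, but the next case remains open.

\begin{question}
Is every analytic ideal good?
\end{question}

\section{Antichain numbers of $\Pow(\omega)/\J$ and Hechler forcing}
In this section we show that $\aaa(\J)=\omega_{1}$ in Hechler's model for all graded ideals. As in \cite{C}, we work with the tree version of the forcing.

\begin{definition}
A condition of Hechler forcing $\mathbb{D}$ is a tree $T\subseteq\omega^{<\omega}$ with a stem, such that $t^{\frown}i\in T$ for almost all $i$ whenever $t\in T$ extends the stem. Stronger conditions are smaller trees.
\end{definition}

Note that $T$ and $T'$ are compatible if the stem of $T'$ belongs to $T$ and extends the stem of $T$. The generic real is dominating, and its parity is a Cohen real. For a finite support iteration of $\mathbb{D}$, let $V_{\delta}$ denote the model obtained after $\delta$ steps.

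\begin{definition}
A sequence $\langle H_{\alpha}:\alpha<\omega_{1}\rangle$ of subsets of a countable set $\Omega$ is \emph{wide} if $\bigcup_{\alpha\in S}H_{\alpha}$ is cofinite in $\Omega$ for every uncountable $S\subseteq\omega_{1}$.
\end{definition}

Equivalently, the complements form an \emph{eventually narrow} sequence. Baumgartner and Dordal \cite{BD} proved, using ranks, that such sequences are preserved by iterations of the original Hechler forcing. The next two lemmas are their theorem for $\mathbb{D}$. Stating it in terms of unions allows a direct proof.

\begin{lemma}\label{step}
A wide sequence remains wide after forcing with $\mathbb{D}$.
\end{lemma}
\begin{proof}
Suppose that $T$ forces $\dot{S}\subseteq\omega_{1}$ to be uncountable. There are an uncountable $R\subseteq\omega_{1}$ and conditions $T_{\alpha}\leq T$ for $\alpha\in R$, with a common stem $s$, such that $T_{\alpha}\Vdash\alpha\in\dot{S}$. The set $U=\bigcup_{\alpha\in R}H_{\alpha}$ is cofinite. For $t\supseteq s$ let $R_{t}=\{\alpha\in R:t\in T_{\alpha}\}$. Call $t$ \emph{rich} if $R_{t}$ is uncountable and $\bigcup_{\alpha\in R_{t}}H_{\alpha}=U$. Thus $s$ is rich.

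If $t$ is rich, then so is $t^{\frown}i$ for almost all $i$. Indeed, $R_{t}$ is the increasing union of the sets $R^{m}=\bigcap_{i\geq m}R_{t^{\frown}i}$. Some $R^{m}$ is uncountable, so the sets $H_{\alpha}$ with $\alpha\in R^{m}$ cover all but finitely many points of $U$. For a larger $m$ they cover these points too.

Hence there is a condition $T'\leq T$ with stem $s$ in which all nodes extending $s$ are rich. Let $x\in U$, and let $T''\leq T'$ have stem $t$. Choose $\alpha\in R_{t}$ with $x\in H_{\alpha}$. Then $T''$ is compatible with $T_{\alpha}$, which forces $\alpha\in\dot{S}$. Therefore $T'\Vdash U\subseteq\bigcup_{\alpha\in\dot{S}}H_{\alpha}$.
\end{proof}

\begin{lemma}\label{iteration}
A sequence that is wide in $V_{\eta}$ is wide in $V_{\delta}$ for all $\delta\geq\eta$.
\end{lemma}
\begin{proof}
We use induction on $\delta$, with Lemma \ref{step} at successor steps. Let $\delta>\eta$ be a limit ordinal and let $S\in V_{\delta}$ be an uncountable subset of $\omega_{1}$.

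Suppose that $\delta=\sup_{j\in\omega}\delta_{j}$ with $\eta\leq\delta_{j}<\delta$. Let $S_{j}\in V_{\delta_{j}}$ be the set of ordinals forced into $S$ by a condition of the generic filter with support in $\delta_{j}$. Then $S=\bigcup_{j}S_{j}$, so some $S_{j}$ is uncountable, and already $\bigcup_{\alpha\in S_{j}}H_{\alpha}$ is cofinite.

If $\delta$ has uncountable cofinality, then $Z=\Omega\setminus\bigcup_{\alpha\in S}H_{\alpha}$ lies in some $V_{\xi}$ with $\eta\leq\xi<\delta$. Uncountably many $H_{\alpha}$ miss $Z$, so $Z$ is finite by wideness in $V_{\xi}$.
\end{proof}

The construction of the antichain takes place in ZFC. Given a graded ideal, let $\Omega=\{(n,a):n\in\omega,\ a\subseteq I_{n}\}$, and for $Y\subseteq\omega$ let $H(Y)=\{(n,Y\cap I_{n}):n\in\omega\}$. The use of such sequences to build small almost disjoint objects has a precedent in the tail-splitting and club-splitting sequences of Brendle and Raghavan \cite{BR}. Stabilizing a bound on an uncountable set is familiar from the gaps of Brendle and Mej\'ia \cite{BM}.

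\begin{proposition}\label{construction}
Let $\J$ be graded. If there are sets $Y_{\alpha}\subseteq\omega$ such that $\langle H(Y_{\alpha}):\alpha<\omega_{1}\rangle$ is wide, then $\aaa(\J)=\omega_{1}$.
\end{proposition}
\begin{proof}
Since the numbers $\phi(I_{n})$ are unbounded, there are pairwise disjoint positive sets $A_{m}$, $m\in\omega$. Write each $\alpha\in[\omega,\omega_{1})$ as the union of finite sets $F_{\alpha}(0)\subseteq F_{\alpha}(1)\subseteq\dots$, and define $A_{\alpha}$ recursively by
\[
A_{\alpha}\cap I_{n}=(Y_{\alpha}\cap I_{n})\setminus\bigcup\bigl\{A_{\beta}:\beta\in F_{\alpha}\bigl(\phi(Y_{\alpha}\cap I_{n})\bigr)\bigr\}.
\]
Suppose that $\beta\in F_{\alpha}(k)$. Then $A_{\alpha}\cap A_{\beta}$ meets $I_{n}$ only if $\phi(Y_{\alpha}\cap I_{n})<k$, and so $A_{\alpha}\cap A_{\beta}\in\J$. Thus the positive sets among the $A_{\alpha}$, $\alpha<\omega_{1}$, form an antichain $\A$.

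\smallskip
\emph{Claim. If $X\setminus\bigcup_{\beta\in F}A_{\beta}$ is positive for every finite $F\subseteq\omega_{1}$, then $X\cap A_{\alpha}$ is positive for uncountably many $\alpha$.}
\smallskip

If not, then for each sufficiently large $\alpha$ there is $k_{\alpha}$ such that $\phi(X\cap A_{\alpha}\cap I_{n})<k_{\alpha}$ for all $n$. By the pressing down lemma, the pair $(k_{\alpha},F_{\alpha}(k_{\alpha}))$ has a constant value $(k,F)$ on an uncountable set $S$. As $X\setminus\bigcup_{\beta\in F}A_{\beta}$ is positive, for infinitely many $n$ it contains a set $a\subseteq I_{n}$ with $\phi(a)=k$. By wideness, for one such pair $(n,a)$ there is $\alpha\in S$ with $Y_{\alpha}\cap I_{n}=a$. The formula removes nothing from $a$, so $X\cap A_{\alpha}\cap I_{n}=a$. This contradicts $\phi(a)=k_{\alpha}$ and proves the claim.

The claim applies to $X=\omega$, since $A_{m}\setminus\bigcup_{\beta\in F}A_{\beta}$ is positive for $m\in\omega\setminus F$. Hence $|\A|=\omega_{1}$. A positive $X$ with $X\cap A\in\J$ for all $A\in\A$ would satisfy the hypothesis of the claim but not its conclusion. Hence $\A$ is maximal.
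\end{proof}

We can now prove the main result of this section. For $\kappa=\omega_{2}$ over a model of CH, the extension below is Hechler's model.

\begin{theorem}\label{hechler}
Let $\kappa>\omega_{1}$ be regular. After the finite support iteration of $\mathbb{D}$ of length $\kappa$, every graded ideal $\J$ satisfies $\aaa(\J)=\omega_{1}<\bbb=\kappa$. In particular, this holds for $\W$, $\IL$ and $\ED_{fin}$.
\end{theorem}
\begin{proof}
The Hechler reals form a scale of length $\kappa$, so $\bbb=\kappa$. The partition and the function $\phi$ that define $\J$ belong to some $V_{\gamma}$ with $\gamma<\kappa$. For $\alpha<\omega_{1}$ let $Y_{\alpha}\in V_{\gamma+\alpha+1}$ be a Cohen real over $V_{\gamma+\alpha}$.

Work in $V_{\gamma+\omega_{1}}$. Every closed nowhere dense set is coded at an earlier stage, so it contains $Y_{\alpha}$ for only countably many $\alpha$. Thus, for uncountable $S$, the set $\{Y_{\alpha}:\alpha\in S\}$ is dense in some $[u]$. If $I_{n}$ is disjoint from $|u|$, then every subset of $I_{n}$ equals $Y_{\alpha}\cap I_{n}$ for some $\alpha\in S$. This shows that $\langle H(Y_{\alpha}):\alpha<\omega_{1}\rangle$ is wide. By Lemma \ref{iteration} it is still wide in $V_{\kappa}$, where we apply Proposition \ref{construction}.
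\end{proof}

\begin{remark}
Infinite intersections cannot be avoided in this antichain. If all pairwise intersections were finite, each member would be its own private part, and Lemma \ref{private} would rule out maximality when $\omega_{1}<\bbb$. The recursion in \cite[Section 4]{C} makes the intersections finite in its main case and permits this in the other case, so it needs a correction at this point. Brendle's proof for $\ED_{fin}$, which inspired that recursion, is unpublished, and we have not seen it.
\end{remark}

We finish with the question from \cite{C} whether $\aaa(\J)<\bbb$ is consistent for fragmented ideals. Following \cite{BM}, call $\J$ \emph{somewhere tall} if $\J|_{X}$ is tall for some positive $X$. The two theorems together give a complete answer.

\begin{corollary}
Let $\J$ be a fragmented ideal. If $\J$ is somewhere tall, then $\aaa(\J)=\omega_{1}<\bbb$ in Hechler's model. Otherwise $\bbb\leq\aaa(\J)$ holds in ZFC.
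\end{corollary}
\begin{proof}
If $X$ is positive and $\J|_{X}$ is tall, then $\J|_{X}$ is graded, and Theorem \ref{hechler} gives a maximal antichain of size $\omega_{1}$ below $X$. Add $\omega\setminus X$ to it if this set is positive.

If $\J$ is not somewhere tall, then every positive set has an infinite subset that meets each member of $\J$ finitely. This subset is positive, so $\cov^{+}_{h}(\J)=\infty$. Since $\J$ is $F_{\sigma}$, Proposition \ref{coanalytic} and Theorem \ref{lower} give $\bbb\leq\aaa(\J)$.
\end{proof}

\begin{thebibliography}{HRZ}

\bibitem[BD]{BD} J. E. Baumgartner and P. Dordal, \emph{Adjoining dominating functions}, J. Symbolic Logic 50 (1985), 94--101.

\bibitem[Br]{Br} J. Brendle, \emph{Cardinal invariants of analytic quotients}, unpublished, 2009; cited after \cite{C}.

\bibitem[BM]{BM} J. Brendle and D. A. Mej\'ia, \emph{Rothberger gaps in fragmented ideals}, Fund. Math. 227 (2014), 35--68.

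\bibitem[BR]{BR} J. Brendle and D. Raghavan, \emph{Bounding, splitting, and almost disjointness}, Ann. Pure Appl. Logic 165 (2014), 631--651.

\bibitem[C]{C} A. Cie\'slak, \emph{On antichain numbers of algebras $\mathcal{P}(\omega)/\mathcal{J}$ and the splitting ideal}, arXiv:2605.19044, May 2026.

\bibitem[FS]{FS} B. Farkas and L. Soukup, \emph{More on cardinal invariants of analytic $P$-ideals}, Comment. Math. Univ. Carolin. 50 (2009), 281--295.

\bibitem[HRZ]{HRZ} M. Hru\v{s}\'ak, D. Rojas-Rebolledo and J. Zapletal, \emph{Cofinalities of Borel ideals}, Math. Log. Q. 60 (2014), 31--39.

\bibitem[K]{K} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[So]{So} S. Solecki, \emph{Analytic ideals and their applications}, Ann. Pure Appl. Logic 99 (1999), 51--72.

\bibitem[St]{St} J. Stepr\=ans, \emph{The almost disjointness cardinal invariant in the quotient algebra of the rationals modulo the nowhere dense subsets}, Real Anal. Exchange 27 (2001/02), 795--800.

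\end{thebibliography}

\end{document}
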